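# On model-independent limits on the photon polarization in radiative $B$ decays to baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon polarization $\epsilon_\gamma$ in $b\to s\gamma$ is accessible through the $\Lambda$ spin in $B^-\to\Lambda\bar p\gamma$. The known method either extrapolates to collinear momenta or truncates the partial-wave series of the baryon pair. We show that neither step is needed to limit $|\epsilon_\gamma|$ from below. A ratio of angular moments, taken over any part of the Dalitz plot, cannot exceed $|\epsilon_\gamma|$ for any hadronic dynamics, and it yields a confidence limit valid for any number of events. With one complex parameter tuned at each mass, the ratio falls short of $|\epsilon_\gamma|$ only at fourth order in the $P$-wave amplitudes and at second order in all higher ones. We bound this deficit explicitly, and prove that no upper limit on $|\epsilon_\gamma|$ is possible in this decay without some dynamical input. For decays to two hyperons, and for $B\to K\phi\gamma$, we derive identities that give $\epsilon_\gamma^2$ point by point in the Dalitz plot for arbitrary partial waves.

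---

In the Standard Model (SM) the $W$ boson couples only to left-handed quarks. The photon in $b\to s\gamma$ is therefore left-handed, up to an amplitude of relative size $m_s/m_b$ [1], which hadronic effects may raise to about ten percent [2]. Left-right symmetric and supersymmetric models can generate a much larger right-handed amplitude [3]. The photon polarization thus tests the SM, provided that it can be separated from the hadronic dynamics.

Several methods are available. Mixing-induced $CP$ asymmetries [1] and decays to low-mass $e^+e^-$ pairs [4] probe the interference of the two helicities, and the latter give the strongest present constraints. The circular polarization itself was measured by LHCb in $\Lambda_b\to\Lambda\gamma$, with the result $0.82^{+0.17}_{-0.26}{}^{+0.04}_{-0.13}$ [5]. In $B$ meson decays it has to be inferred from a multibody hadronic state. For $B\to K\pi\pi\gamma$ [6] one can use an amplitude model [7]. Alternatively, as Kou, Le Yaouanc and Tayduganov showed, its magnitude follows from angular coefficients if the hadrons have $J^P=1^+$ [8]. The treatments of $B\to K\phi\gamma$ also keep a finite number of partial waves [9,10].

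Pakhlov and Uglov [11] proposed to use $B^-\to\Lambda\bar p\gamma$, a decay observed by Belle [12]. They noticed that the $\Lambda$ and photon polarizations are rigidly related when the three momenta are collinear. Since this region has zero phase space, they suggested either extrapolating to it, or fitting the helicity amplitudes with the spin of the baryon pair limited to $J\le2$. They judged both options to be out of reach of the existing data, for which they recommended assuming a pure $S$ wave.

In this paper we extend the relation between the two polarizations to the whole Dalitz plot, with all partial waves retained. The main result is the two-sided bound (9), whose lower side needs no hadronic input. Positivity of a density matrix is a standard source of spin inequalities [13], and the idea of calibrating a polarimeter by the purity of the hadronic state appears in [8]. The new step for $\Lambda\bar p\gamma$ is to control the loss of purity caused by the unobserved antiproton spin.

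We begin with the observables. Let $m$ be the mass of the $\Lambda\bar p$ pair and $k$ the $\Lambda$ momentum in its rest frame. In this frame the $z$ axis points along the photon and the $\Lambda$ moves along $\hat{\mathbf k}=(\sin\theta,0,\cos\theta)$, so that $y$ is normal to the decay plane. Both baryon spins are quantized along $z$, in rest frames reached by pure boosts [14]. The unit vector $\mathbf n$ is the direction of the proton from $\Lambda\to p\pi^-$ in the $\Lambda$ frame. For the asymmetry parameter of this decay we take $\alpha=0.732$, as in [11]. The photon polarization is $\epsilon_\gamma=(\mathcal B_L-\mathcal B_R)/(\mathcal B_L+\mathcal B_R)$, where $\mathcal B_{L,R}$ are the branching fractions for the two helicities.

The amplitude for a left-handed photon is a $2\times2$ matrix $A(m,\theta)$. Its rows label the $\Lambda$ spin and its columns the antiproton spin, and we absorb the phase space into it. The dipole operators $O_7$ and $O_7'$, which emit left- and right-handed photons, are parity conjugates. A reflection in the decay plane preserves the momenta, reverses the photon helicity, and acts on each baryon spin as $\sigma_y$ up to a phase. Since QCD conserves parity, the right-handed amplitude is

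$$A_R=r\,\sigma_yA\sigma_y,\qquad |r|=|C_7'/C_7|,\qquad \epsilon_\gamma=\frac{1-|r|^2}{1+|r|^2}.\tag{1}$$

This is the usual parity relation [6,9]. It is our only general assumption, and corrections to it are bounded below.

Write $AA^\dagger=\frac12I(1+\mathbf p\cdot\boldsymbol\sigma)$, where $|\mathbf p|\le1$ by positivity. Conjugation by $\sigma_y$ reverses $p_x$ and $p_z$. The sum over photon helicities therefore gives

$$\frac{d\Gamma}{dm\,d\cos\theta\,d\Omega_{\mathbf n}}\propto I\,(1+\alpha\,\mathbf P\cdot\mathbf n),\qquad \mathbf P=(\epsilon_\gamma p_x,\;p_y,\;\epsilon_\gamma p_z).\tag{2}$$

At fixed $(m,\theta)$ the mean of $\mathbf n$ is $\alpha\mathbf P/3$, so $\mathbf P$ is measurable.

A left-handed photon leaves the pair with $J_z=+1$. The element $A_{ss'}$ then carries orbital projection $M=1-s-s'$ and is expanded in $Y_L^M(\theta,0)$ with $L\ge M$. Each of these functions is $\sin^M\theta$ times a polynomial in $\cos\theta$. Hence

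$$A=\begin{pmatrix}a&b\sin\theta\\ c\sin\theta&d\sin^2\theta\end{pmatrix},\tag{3}$$

where $a,b,c,d$ are regular functions of $\cos\theta$ if the amplitude is smooth in the momenta.

A pure $S$ wave contributes only to $a$. In that case $\mathbf p=\hat{\mathbf z}$ and the distribution is $1+\alpha\epsilon_\gamma n_z$. The $S$-wave formula of [11] is the average of this expression over the azimuth of $\mathbf n$ around $\hat{\mathbf k}$. For arbitrary waves, $\mathbf p=\hat{\mathbf z}$ still holds at $\sin\theta=0$, which is the collinear relation of [11]. Away from that boundary, $\det AA^\dagger=\frac14I^2(1-|\mathbf p|^2)$ gives, for $\epsilon_\gamma\neq0$,

$$\frac{P_x^2+P_z^2}{\epsilon_\gamma^2}+P_y^2=1-\frac{4\,|ad-bc|^2}{I^2}\,\sin^4\theta .\tag{4}$$

The measured vector $\mathbf P$ thus lies in an ellipsoid with semi-axes $|\epsilon_\gamma|,1,|\epsilon_\gamma|$. It leaves the surface only at fourth order in $\sin\theta$, although the $\Lambda$ helicity changes already at second order. At low orders the higher waves rotate the $\Lambda$ spin without depolarizing it, and a rotation can be measured.

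To use this fact without binning, assign any unit vector $\mathbf u(m,\theta)$ to each point of the Dalitz plot and form the moments

$$U=\frac3\alpha\langle u_xn_x+u_zn_z\rangle,\qquad V=\frac3\alpha\langle u_yn_y\rangle .\tag{5}$$

The brackets denote the rate-weighted average over any chosen region of the plot. By (2), $U=\epsilon_\gamma\langle u_xp_x+u_zp_z\rangle$ and $V=\langle u_yp_y\rangle$. Therefore

$$U=\epsilon_\gamma\,(1-V-D),\qquad D\equiv1-\langle\mathbf u\cdot\mathbf p\rangle\ge0 .\tag{6}$$

The same relation holds for the axis $(-u_x,u_y,-u_z)$, which reverses $U$ and preserves $V$. Together the two relations give

$$|U|\le|\epsilon_\gamma|\,(1-V)\tag{7}$$

for every $\mathbf u$ and every hadronic amplitude. A poor choice of axis weakens this limit but cannot invalidate it.

A nearly optimal axis needs only one complex number $\zeta(m)$:

$$\mathbf u=\frac{\big(2\,\mathrm{Re}\,\zeta\,\sin\theta,\;\;2\,\mathrm{Im}\,\zeta\,\sin\theta,\;\;1-|\zeta|^2\sin^2\theta\big)}{1+|\zeta|^2\sin^2\theta}.\tag{8}$$

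Let $f_S$, $f_P$ and $f_D$ be the fractions of the rate at mass $m$ with $L=0$, $L=1$ and $L\ge2$. The last one includes all higher waves. We claim that in any mass interval, with the full range of $\theta$,

$$\boxed{\;\max_\zeta\frac{|U|}{1-V}\;\le\;|\epsilon_\gamma|\;\le\;\max_\zeta\frac{|U|}{1-V-\Delta},\qquad \Delta=2\left\langle\left(\sqrt{\frac{3}{10}}\,\frac{f_P}{\sqrt{f_S}}+\sqrt{f_D}\right)^{2}\right\rangle .\;}\tag{9}$$

For the upper side we require $\Delta<1-\langle|P_y|\rangle$, which keeps the denominator positive. The relative distance between the two sides is then at most $\Delta/(1-\langle|P_y|\rangle)$.

The lower side is (7). By (6), the upper side follows once we find a $\zeta(m)$ for which $D\le\Delta$. Introduce the unit row vector

$$\eta=\frac{(-\zeta\sin\theta,\;1)}{\sqrt{1+|\zeta|^2\sin^2\theta}},\qquad \eta^\dagger\eta=\frac{1-\mathbf u\cdot\boldsymbol\sigma}{2},\qquad I\,(1-\mathbf u\cdot\mathbf p)=2\,|\eta A|^2 .\tag{10}$$

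Fix $m$, define $\|F\|^2=\frac12\int\mathrm{tr}\,FF^\dagger\,d\cos\theta$, and normalize $\|A\|=1$. Then $D=2\|\eta A\|^2$. Split $A=A_{SP}+A_D$, where $\|A_D\|^2=f_D$ and

$$A_{SP}=\begin{pmatrix}a_0+\sqrt3\,a_1\cos\theta&\sqrt{3/2}\;b_1\sin\theta\\ \sqrt{3/2}\;c_1\sin\theta&0\end{pmatrix},\tag{11}$$

with $f_S=|a_0|^2$ and $f_P=|a_1|^2+|b_1|^2+|c_1|^2$. Setting $\zeta_0=\sqrt{3/2}\,c_1/a_0$, we have

$$\eta A_{SP}=\frac{\sin\theta\,\Big((\zeta_0-\zeta)\,a_0-\sqrt3\,\zeta a_1\cos\theta,\;\;-\sqrt{3/2}\,\zeta b_1\sin\theta\Big)}{\sqrt{1+|\zeta|^2\sin^2\theta}} .$$

The denominator is at least one, and dropping it leaves an interference term odd in $\cos\theta$. The angular averages of $\sin^2\theta$, $\sin^2\theta\cos^2\theta$ and $\sin^4\theta$ are $2/3$, $2/15$ and $8/15$. Hence

$$\|\eta A_{SP}\|^2\le\frac23f_S\,|\zeta-\zeta_0|^2+|\zeta|^2\Big(\frac25|a_1|^2+\frac45|b_1|^2\Big).\tag{12}$$

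At $\zeta=\zeta_0$ the right-hand side is at most

$$\frac{6}{5}\,\frac{|c_1|^2\,(|a_1|^2+|b_1|^2)}{f_S}\le\frac{3}{10}\,\frac{f_P^2}{f_S}.$$

Since $\|\eta A_D\|\le\sqrt{f_D}$, the triangle inequality and the average over $m$ give $D\le\Delta$. This proves (9). The sign of $\epsilon_\gamma$ is that of $\langle n_z\rangle$ whenever $\langle f_S\rangle>1/2$. Indeed, the lower row of $A$ has no $S$ wave, so $\langle p_z\rangle\ge2\langle f_S\rangle-1$.

The coefficients in $\Delta$ cannot be reduced by any other choice of axis. Take $a_0=\sqrt{f_S}$, $a_1=0$, $b_1=c_1=\sqrt{f_P/2}$, and let the only element of $A_D$ be $-\sqrt{15f_D/8}\,\sin^2\theta$ in the lower right corner. Then

$$|\det A|=\Big(\tfrac34f_P+\sqrt{15f_Sf_D/8}\Big)\sin^2\theta .$$

Every axis has $D\ge\langle1-|\mathbf p|\rangle$. For small $f_P$ and $f_D$ this average is $2\|\det A\|^2$ to leading order, which equals $\Delta$ to the same order.

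For comparison, the $S$-wave treatment of [11] infers the polarization from the correlation $(9/\alpha)\langle\cos\theta\;\mathbf n\cdot\hat{\mathbf k}\rangle=3\epsilon_\gamma\langle\cos\theta\;\hat{\mathbf k}\cdot\mathbf p\rangle$. If the only other wave is $c_1$, this equals $\epsilon_\gamma(1-\frac85f_P)$. If it is a real $D$ wave $\pm\sqrt{15f_D/2}\,\sin\theta\cos\theta$ in the lower left element, it equals $\epsilon_\gamma(1\pm\sqrt{24f_Sf_D/5}-\frac{16}7f_D)$. The model error is thus of order $f_P+\sqrt{f_D}$, and (9) replaces it by its square. A 20% $P$ wave can bias the correlation by 32%, whereas $\Delta=0.03$. A 1% $D$ wave can bias it by about 20%, whereas $\Delta=0.02$.

The lower limit also converges to $|\epsilon_\gamma|$ near the boundary of the Dalitz plot. Near threshold, with a nonvanishing $S$ wave, the centrifugal barrier gives $f_P=O(k^2)$ and $f_D=O(k^4)$, so that $\Delta=O(k^4)$. This is favourable, because Belle finds about 80% of the rate below $m=2.4$ GeV [12]. Near either collinear edge at which $a\ne0$, choose $\zeta$ equal to the edge value of $c/a$. Equations (3) and (10) then give $1-\mathbf u\cdot\mathbf p=O(\sin^4\theta)$, whatever the wave fractions.

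The upper side of (9) needs a bound on $f_P$ and $f_D$. No analysis of the distribution (2) can avoid an input of this kind. Let the data be generated by $(\epsilon_\gamma,A)$, and take any nonzero $\epsilon'$ of either sign with $|\epsilon_\gamma|\le|\epsilon'|\le1$. Define

$$\mathbf p'=\Big(\frac{\epsilon_\gamma}{\epsilon'}p_x,\;p_y,\;\frac{\epsilon_\gamma}{\epsilon'}p_z\Big),\qquad A'=\Big[\tfrac12I\,(1+\mathbf p'\cdot\boldsymbol\sigma)\Big]^{1/2}.\tag{13}$$

The square root exists because $|\mathbf p'|\le1$, and $(\epsilon',A')$ reproduces (2) exactly.

The matrix $A'$ need not be regular at the boundary. However, the functions $Y_L^M(\theta,0)$ are complete for each $M$. Therefore $A'$ is a limit in norm of finite partial-wave sums, which have the form (3) and can be made to vanish near threshold. The distribution is quadratic in the amplitude, so by the Cauchy–Schwarz inequality it converges in total variation. So does the distribution of any fixed number of events. A confidence region valid for all finite partial-wave sums must then contain $\epsilon'$ with at least its nominal probability, although the true value is $\epsilon_\gamma$.

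A lower limit on $|\epsilon_\gamma|$ is thus the only model-independent statement that this decay can provide. In particular, the collinear extrapolation needs a quantitative smoothness assumption. The reasoning here is of a type familiar in statistics [15]. As an example, a pure $S$ wave with polarization $\epsilon_\gamma$ gives the same data as $A'=\mathrm{diag}(\sqrt{1-f_D},\sqrt{f_D})$ with polarization $\epsilon_\gamma/(1-2f_D)$. These two values are exactly the two ends of (9) for $f_P=0$.

If one adopts the input of [11], namely $J\le J_{\max}$, the polarization follows from moments [16] without a fit. The helicity amplitudes are then finite sums of $d^J_{1,\lambda_\Lambda-\lambda_{\bar p}}(\theta)$. Both $I$ and $I\,\hat{\mathbf k}\cdot\mathbf p$ are linear combinations of their squared moduli, and hence polynomials in $\cos\theta$ of degree at most $2J_{\max}$. Let $K_+$ and $K_-$ be the sums of $(2\ell+1)\mathcal P_\ell(\cos\theta)$ over even and odd $\ell\le2J_{\max}$, where $\mathcal P_\ell$ are Legendre polynomials. For any such polynomial $g$, orthogonality gives

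$$\tfrac12\int gK_\pm\,d\cos\theta=\tfrac12\,[g(1)\pm g(-1)].$$

Since $I\,\hat{\mathbf k}\cdot\mathbf p=\pm I$ at $\cos\theta=\pm1$, it follows that $\langle K_-\,\hat{\mathbf k}\cdot\mathbf p\rangle=\langle K_+\rangle$. Provided the collinear rate is nonzero,

$$\epsilon_\gamma=\frac{3\,\langle K_-\;\mathbf n\cdot\hat{\mathbf k}\rangle}{\alpha\,\langle K_+\rangle}.\tag{14}$$

This sum rule is linear in the rate, so it survives integration over $m$ with any mass dependence of the amplitudes.

The fit function printed in [11] differs from (2) in one respect. It uses the same couplings $b^J_{\lambda_\Lambda\lambda_{\bar p}}$ for both photon helicities, whereas (1) requires the baryon helicities to be reversed. With only $b^1_{1/2,-1/2}$ present, that function has a forward-backward asymmetry proportional to $\epsilon_\gamma$. By (2), the Dalitz distribution cannot depend on $\epsilon_\gamma$. The simulated precision quoted in [11] is therefore not directly comparable with the errors given below.

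Long-distance contributions may violate (1), and their effect can be bounded. Normalize the total rate to one, and let $w_L$ and $w_R$ be the rates for the two helicities. For an arbitrary $A_R$ with spin vector $\mathbf p_R$, we have

$$U+V=w_L\langle\mathbf u\cdot\mathbf p\rangle_L+w_R\langle\mathbf u\cdot\mathbf p_R\rangle_R .$$

At $\zeta_0$ this is at least $w_L(1-\Delta)-w_R$, with $\Delta$ evaluated for the left-handed amplitude. Hence

$$\epsilon_\gamma\le\max_\zeta\,(U+V)+\Delta .\tag{15}$$

This is the inequality that could exclude the SM, and it does not use (1) at all.

For the lower limit, write $A_R=r\sigma_yA\sigma_y+\delta$, let $w_\delta$ be the rate carried by $\delta$, and put $\epsilon_r=(1-|r|^2)/(1+|r|^2)$. The quantity $\pm U-|\epsilon_r|(1-V)$ is the expectation of a spin operator of norm at most 2, and it is nonpositive for $\delta=0$. The term $\delta$ changes the density matrix by $A_R\delta^\dagger+\delta A_R^\dagger-\delta\delta^\dagger$, whose integrated trace norm is at most $2\sqrt{w_Rw_\delta}+w_\delta$. Thus (7), written for $\epsilon_r$, is violated by no more than $4\sqrt{w_Rw_\delta}+2w_\delta$. This is $0.015$ if both amplitudes are at the 5% level.

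We now turn to finite samples. Let $\hat U$ and $\hat V$ be the averages (5) over $N$ independent events. The axis used for an event may depend on its own $(m,\theta)$ and on all preceding events, so $\zeta$ can be tuned as the data are read. For every $N$, every amplitude and every $q>0$,

$$\mathrm{Prob}\Big[\hat U-q\,\sigma_N\ge|\epsilon_\gamma|\,(1-\hat V)\Big]\le e^{-q^2/2},\qquad \sigma_N=\frac{\sqrt3}{\alpha\sqrt N}.\tag{16}$$

The proof uses the exponential-moment method [17]. The vector $\mathbf v=(u_x,|\epsilon_\gamma|u_y,u_z)$ satisfies $|\mathbf v|\le1$ and $\mathbf v\cdot\mathbf P\le|\epsilon_\gamma|$. For $t>0$ and $\tau=t|\mathbf v|$,

$$\int\frac{d\Omega_{\mathbf n}}{4\pi}\,(1+\alpha\mathbf P\cdot\mathbf n)\,e^{t\mathbf v\cdot\mathbf n}=\frac{\sinh\tau}{\tau}\Big[1+\alpha\,\frac{\mathbf v\cdot\mathbf P}{|\mathbf v|}\Big(\coth\tau-\frac1\tau\Big)\Big]\le\exp\Big(\frac{t^2}6+\frac{\alpha t|\epsilon_\gamma|}3\Big).$$

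Here we used $\sinh\tau/\tau\le e^{\tau^2/6}$ and $0\le\coth\tau-1/\tau\le\tau/3$. Applying this bound to one event after another bounds the mean of $\exp(t\sum\mathbf v\cdot\mathbf n)$ by its $N$th power. Since $\sum\mathbf v\cdot\mathbf n=\frac13\alpha N(\hat U+|\epsilon_\gamma|\hat V)$, Markov's inequality with $t=q\sqrt{3/N}$ gives (16).

The proof is conditional on $(m,\theta)$, so it allows any efficiency across the Dalitz plot. It also allows a background isotropic in $\mathbf n$, which only weakens the limit. It does assume an acceptance uniform in $\mathbf n$, which a real analysis would have to correct for. If $CP$ is conserved, $B^+$ events can be included after the replacement $n_y\to-n_y$.

To illustrate the reach, take the yields estimated in [11], 200 events at Belle and 8000 at Belle II, and neglect background. Then $\sigma_N=0.167$ and $0.026$. Suppose that the SM holds and the data happen to be $S$-wave-like, so that $\hat U\simeq1$ and $\hat V=0$ for $\mathbf u=\hat{\mathbf z}$. Equation (16) with $q=2.15$ then gives $|\epsilon_\gamma|>0.64$ and $|\epsilon_\gamma|>0.94$ at 90% confidence level. The validity of these limits does not depend on the $S$-wave hypothesis.

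In the same case, a nonzero polarization is established at $\alpha\sqrt{N/3}$ standard deviations, compared with $\alpha\sqrt N/3$ for the correlation of [11]. This saves a factor of three in luminosity, and amounts to $6.0\sigma$ instead of $3.5\sigma$ for 200 events. Little room for improvement remains. At $\epsilon_\gamma=1$ the standard deviation of $\hat U$ is $\sqrt{(3/\alpha^2-1)/N}=2.14/\sqrt N$. The Cramér–Rao bound for a known $S$-wave amplitude is $[N(\mathrm{artanh}\,\alpha/\alpha-1)]^{-1/2}=1.91/\sqrt N$. As with any measurement of circular polarization, the sensitivity to a small $r$ is only quadratic. The method therefore complements the $e^+e^-$ analyses [4] and does not replace them.

The ambiguity (13) arises because the antiproton spin is not observed. It disappears for $|\epsilon_\gamma|$ when both baryons analyze their spins, as in $B^-\to\Xi^-\bar\Lambda\gamma$ or $\Xi^0\bar\Sigma^-\gamma$, which have been studied theoretically in [18]. The joint decay distribution then measures $C_{\mu\nu}=\mathrm{tr}\,(\rho\,\sigma_\mu\otimes\sigma_\nu)$, where $\rho$ is the normalized spin density matrix of the pair and $\sigma_0=1$. Let $\psi$ be the normalized left-handed amplitude and $\Pi=\sigma_y\otimes\sigma_y$. By (1),

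$$\rho=\frac{1+\epsilon_\gamma}2\,\psi\psi^\dagger+\frac{1-\epsilon_\gamma}2\,\Pi\psi\psi^\dagger\Pi,\qquad C_{yy}=\psi^\dagger\Pi\psi .$$

The reflection-odd part of $\rho$ is $\frac12(\rho-\Pi\rho\Pi)=\frac12\epsilon_\gamma(\psi\psi^\dagger-\Pi\psi\psi^\dagger\Pi)$. The trace of its square is $\frac12\epsilon_\gamma^2(1-C_{yy}^2)$. The same trace is one quarter of the sum of the squares of those $C_{\mu\nu}$ that have exactly one index in the decay plane. Hence, wherever $C_{yy}^2\neq1$,

$$\epsilon_\gamma^2=\frac{\sum_{i=x,z}\big(C_{i0}^2+C_{0i}^2+C_{iy}^2+C_{yi}^2\big)}{2\,(1-C_{yy}^2)} .\tag{17}$$

A similar identity holds for the observed decay $B^-\to K^-\phi\gamma$, where the kaon has no spin to hide. We treat the $\phi$ as an isolated narrow state. Its amplitude for a left-handed photon is a complex vector $\mathbf e(m,\theta)$, and the reflection changes the sign of $e_y$ relative to $e_x$ and $e_z$. The kaon direction in $\phi\to K^+K^-$ is thus distributed as $T_{ij}n_in_j$. Here $T_{ij}=\mathrm{Re}\,e_ie_j^*$, except that $T_{xy}$ and $T_{zy}$ are multiplied by $\epsilon_\gamma$. The matrix $\mathrm{Re}\,e_ie_j^*$ is a sum of two matrices of rank at most one, so its determinant vanishes. This gives

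$$\epsilon_\gamma^2=\frac{T_{zz}T_{xy}^2+T_{xx}T_{zy}^2-2\,T_{xz}T_{xy}T_{zy}}{T_{yy}\,(T_{xx}T_{zz}-T_{xz}^2)} .\tag{18}$$

The denominator equals $|e_y|^2(\mathrm{Im}\,e_xe_z^*)^2$, so a relative strong phase is required, but its value need not be known.

Equations (17) and (18) hold for arbitrary partial waves, in contrast to the single-spin formula of [8] and the truncated expansions of [9,10]. Rank conditions have also been used recently to determine spin analyzing powers in $e^+e^-$ annihilation [19]. Both identities are nonlinear, so applying them requires bins small enough to resolve the variation of the amplitudes.

In summary, $B^-\to\Lambda\bar p\gamma$ gives a lower limit on $|\epsilon_\gamma|$ that uses the whole Dalitz plot, allows any number of partial waves, and has guaranteed coverage even for the samples already recorded. An upper limit necessarily requires dynamical input. Given bounds on the $P$-wave and higher-wave fractions, (9) provides one whose model error is the square of that of the $S$-wave treatment. In decays to two hyperons and in $B\to K\phi\gamma$, the magnitude of the photon polarization follows from the measured spin density matrix alone.
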